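# Slowly decaying weights, integral equations and strong asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the polynomials orthonormal with respect to $e^{-2Q}$, where $Q$ is even and $xQ'(x)$ increases to infinity, however slowly. We prove that Szegő's strong asymptotics hold if and only if
$$\nu(x)=xQ'(x)-\frac1x\int_0^x rQ'(r)\,dr\to\infty .$$
No further smoothness is assumed. When $\nu$ has a finite limit, $q$-Airy asymptotics hold instead. Under a mild additional condition we obtain a formula that is uniform across the origin. For weights with a finite logarithmic integral it involves the solutions $U_\pm$ of two linear integral equations, and for Freud weights these are the special functions of Wong and Zhao. For $Q=(\log(1+x^2))^p$ the threshold is $p=2$.

## 1. Introduction

Kriecherbauer and McLaughlin [6] found the asymptotics, in the whole plane, of the polynomials orthogonal with respect to the Freud weight $\exp(-\kappa|x|^\beta)$. For $0<\beta<1$ the origin requires a model Riemann–Hilbert problem with no known explicit solution. Wong and Zhao [16] expressed its solution through two new special functions $u_\beta$ and $v_\beta$. These solve, with the upper and lower sign respectively,
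$$u(x)=1\pm\int_0^\infty\frac{K(t)u(t)}{t+x}\,dt,\qquad K(t)=\frac1\pi e^{-t^\beta\sin\frac{\pi\beta}2}\sin\Big(t^\beta\cos\frac{\pi\beta}2\Big),\tag{1.1}$$
and are the only solutions with $u-1\in L^2(0,\infty)$. Wong and Zhao were also motivated by other weights of a similar kind, such as those in [2].

The question behind this work is what happens for a general slowly decaying weight. Let $p_n(x)=\gamma_nx^n+\cdots$, $\gamma_n>0$, be orthonormal with respect to $w=e^{-2Q}$ on $\mathbb R$. We assume throughout that
$$Q\text{ is even and continuous},\quad Q(0)=0,\quad \psi(s):=Q(e^s)\text{ is convex},\quad Q(x)/\log x\to\infty .\tag{1.2}$$
Thus $N(x)=xQ'(x+)$ is nondecreasing from $0$ to $\infty$. This is the classical condition of Mhaskar and Saff [12].

For smooth $Q$ of power growth, Freud's conjecture on the recurrence coefficients was proved in [9], and strong asymptotics off the support in [10]. The pointwise theory of Levin and Lubinsky [7] requires $Q$ to be convex with $xQ'/Q\ge\Lambda>1$; see [8] for weights closer to the exponential. Totik's theorem on varying weights [14], recently extended in [4], assumes power bounds on the normalized equilibrium density. These bounds fail when $Q$ is slowly varying, since the density then concentrates at the origin. For $Q$ of order $\log^2x$, special $q$-families have been analyzed [5, 15]. The limiting kernel at the origin for the pure Freud weight is treated in [3].

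The aim of this paper is to treat the class (1.2) as a whole. The answer is governed by
$$\nu(x)=\frac1x\int_{(0,x]}r\,dN(r)=N(x)-\frac1x\int_0^xN(r)\,dr .$$

* Szegő's asymptotics hold exactly when $\nu\to\infty$ (Theorem 1).
* Under a slightly stronger condition, the behavior at the origin is given by integral equations that contain (1.1) as a special case (Theorems 2 and 3).
* If $\nu$ has a finite limit, Ramanujan's $q$-Airy function appears (Theorem 4).

To our knowledge, no strong asymptotics were previously known for general $Q$ growing more slowly than every power.

We construct no parametrix at the endpoints, and Theorem 1 needs none at the origin. Convexity of $\psi$ gives a priori bounds, and these reduce the problem to Liouville's theorem. The idea that a priori bounds can replace parametrices is due to Piorkowski [13]. Non-analytic extension of a jump comes from McLaughlin and Miller [11]. The use of a compact operator with a vanishing lemma in Section 5 follows [6, 16].

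Below, $C$ and $c$ are positive constants independent of $n$, and $dA$ is area measure.

## 2. The external field and the Szegő formula

Put $\varphi(\zeta)=\zeta+\sqrt{\zeta^2-1}$, $g=\log|\varphi|$ and $S=(1-\varphi^{-2})^{-1/2}$, with $S(\infty)=1$. The Mhaskar–Rakhmanov–Saff numbers $a_t$, $t>0$, are defined by $\tau(a_t)=t$, where
$$\tau(a)=\frac2\pi\int_0^{\pi/2}N(a\cos\vartheta)\,d\vartheta=\frac2\pi\int_0^a\arccos\frac ra\,dN(r).$$
We use the representation of Buyarov and Rakhmanov [1],
$$Q(x)=\int_0^\infty g(x/a)\,d\tau(a)=\int_0^\infty g(x/a_t)\,dt .\tag{2.1}$$
By linearity it suffices to check this for $dN=\delta_r$, that is, for $Q=\log^+(|x|/r)$. After differentiation it is then the identity $\int_r^xa^{-1}[(x^2-a^2)(a^2-r^2)]^{-1/2}da=\pi/(2rx)$.

The bounds $\partial_a\arccos(r/a)\ge r/a^2$ and $\arcsin y\le\pi y/2$ give, for $\Lambda>1$,
$$\tau(\Lambda a)-\tau(a)\ge\tfrac2\pi(1-\Lambda^{-1})\,\nu(a),\qquad \tau(a)-\tau(a/e)\le e\,\nu(a).\tag{2.2}$$
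Hence $\nu\to\infty$ if and only if $a_{n+1}/a_n\to1$. Note also that $x\nu(x)$ is nondecreasing.

Let $I_n=[-a_n,a_n]$ and
$$F_n(z)=\exp\int_0^n\log\varphi(z/a_t)\,dt,\qquad V_n=\log|F_n|\ge0 .$$
The function $F_n$ is analytic and zero-free off $I_n$, is continuous up to each side of $I_n$, and has the parity of $n$. At infinity $F_n\sim\Gamma_nz^n$, with $\Gamma_n=\exp\int_0^n\log(2/a_t)\,dt$. By (2.1), $V_n\le Q$ on $\mathbb R$, with equality on $I_n$. We write $F_{n,\pm}=e^{Q\pm i\theta_n}$ on $I_n$.

For $\phi=\arg\zeta\in(0,\pi/2)$ we have $\partial_\phi g=\operatorname{Re}(\zeta/\sqrt{1-\zeta^2})\ge0$. Thus $V_n(z)\ge V_n(|z|)$. If $|\zeta|\le1$ and $\phi\le1$, then $\zeta/\sqrt{1-\zeta^2}$ has modulus at least $|\zeta|/\sqrt2$ and argument at most $\pi/4+1/2$, so $\partial_\phi g\ge|\zeta|/6$. Integrating over those $t$ with $\rho\le a_t\le\Lambda\rho$ and using (2.2), we get
$$\partial_\phi V_n(z)\ge c_\Lambda\frac{|z|}\rho\,\nu(\rho)\qquad\text{for } |z|\le\rho\le a_n/\Lambda,\quad 0<\arg z\le1 .\tag{2.3}$$

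**Theorem 1.** *Assume (1.2). The formula*
$$p_n(a_n\zeta)=\frac{1+o(1)}{\sqrt{\pi a_n}}\,F_n(a_n\zeta)\,S(\zeta)\tag{2.4}$$
*holds locally uniformly in $\overline{\mathbb C}\setminus[-1,1]$ if and only if $\nu(x)\to\infty$. In that case*
$$\gamma_n\sim\Gamma_n/\sqrt{\pi a_n},\qquad \gamma_{n-1}/\gamma_n\sim a_n/2,$$
*and*
$$\sqrt{\pi a_n}\,p_n(x)e^{-Q(x)}=2\operatorname{Re}\big[e^{i\theta_n(x)}S_+(x/a_n)\big]+o(1)\tag{2.5}$$
*uniformly for $\delta\le|x|/a_n\le1-\delta$, for each $\delta>0$. Formula (2.5) also holds in $L^2(\mathbb R,dx/a_n)$, with the main term set to zero off $I_n$.*

Here $S_+(\cos\vartheta)=(2\sin\vartheta)^{-1/2}e^{i(\vartheta/2-\pi/4)}$. The proof occupies Sections 3 and 4.

## 3. A priori bounds

We write $z=a_n\zeta$ and $d=\operatorname{dist}(\zeta,[-1,1])$.

**Lemma 1.** *For each $n\ge1$ there is a real polynomial $T$ of degree $n$ with*
$$1\le|F_n(z)/T(z)|\le C(1+1/d)^4\qquad(z\notin I_n),$$
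*where $C$ is absolute.*

**Proof.** Let $T$ have the largest leading coefficient among real polynomials of degree $n$ with $|T|\le e^Q$ on $I_n$. Write $n=2l+\iota$ with $\iota\in\{0,1\}$. By uniqueness and Chebyshev's alternation theorem, $T$ is a multiple of $x^\iota\prod_{j=1}^l(x^2-z_j^2)$, and $|T|=e^Q$ at points $y_j$ with
$$0\le y_0<z_1<y_1<\dots<z_l<y_l\le a_n .$$
The maximum principle gives $u:=V_n-\log|T|\ge0$ everywhere.

The function $\log|x^2-z_i^2|$ is concave in $\log x$ on each side of $z_i$. By (1.2), $u+\log|x^2-z_j^2|$ is therefore convex in $\log x$ on $[y_{j-1},y_j]$, and is bounded by its values at the ends. Hence
$$e^{u(x)}\le\frac{y_j^2-y_{j-1}^2}{|x^2-z_j^2|}\qquad\text{on }[y_{j-1},y_j].$$
On $(0,y_0]$ the function $u+\iota\log x$ is nondecreasing, so $e^u\le y_0^2/x^2$ there. In the variable $X=x^2/y_l^2$ these bounds give $\int_0^1e^{3u/4}dX\le8$.

The arcsine measure $\omega$ of $J=[-y_l,y_l]$ becomes $dX/(\pi\sqrt{X(1-X)})$, whose density lies in $L^{3/2}$. By Hölder's inequality, $\int e^{u/4}d\omega\le C$.

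Let $\omega_z$ be harmonic measure for $\overline{\mathbb C}\setminus J$. Since $V_n$ is subharmonic and all zeros of $T$ lie on $J$, we have $u(z)\le\int u\,d\omega_z$. Since $|\varphi(z/y_l)|\ge|\varphi(\zeta)|\ge1+d$, Harnack's inequality gives $\omega_z\le(1+2/d)\omega$. Jensen's inequality now yields $e^{u(z)/4}\le C(1+2/d)$. ∎

Define
$$f_n=\sqrt{\pi a_n}\,\frac{p_n}{F_n},\qquad k_n(z)=\sqrt{\pi a_n}\,\frac{F_n(z)}{2\pi i}\int_{\mathbb R}\frac{p_n(x)w(x)}{x-z}\,dx .$$
We regard these as functions of $z$ or of $\zeta$, as convenient. The function $f_n$ is even, and $k_n(z)=-k_n(-z)=-\overline{k_n(\bar z)}$. Since $w$ is locally Lipschitz away from $0$, the Plemelj formula gives continuous boundary values with
$$f_{n,+}=e^{-2i\theta_n}k_{n,+}-k_{n,-}\qquad\text{on } I_n\setminus\{0\}.\tag{3.1}$$

**Lemma 2.**

(a) *As a function of $1/\varphi(\zeta)$, $f_n/S$ has norm at most $\sqrt2$ in the Hardy space $H^2$ of the disc.*

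(b) *$|f_n|+|k_n|\le C|\operatorname{Im}\zeta|^{-5}$ for $|\zeta|\le2$.*

(c) *If $\nu\to\infty$, then $k_n=k_n^0+o(1)$ locally uniformly off $\mathbb R$. Here $k_n^0$ is analytic off $[-1,1]$ and satisfies*
$$|k_n^0|\le C(1+1/d)^4/d,\qquad \lim_{\zeta\to\infty}\zeta f_nk_n^0=\tfrac i2+o(1).$$

**Proof.** The squared norm in (a) equals $2\int_{I_n}p_n^2w\,dx\le2$. This also gives the bound for $f_n$ in (b).

By orthogonality to $(T(x)-T(z))/(x-z)$,
$$k_n=\frac{F_n}T\,\frac1{2i\sqrt\pi}\int_{\mathbb R}\frac{b_n(y)}{y-\zeta}\,dy,\qquad b_n(y)=\sqrt{a_n}\,(Tp_nw)(a_ny).$$
Since $|T|e^{-Q}\le e^{V_n-Q}\le1$, we have $\|b_n\|_2\le1$. Lemma 1 and the Cauchy–Schwarz inequality now prove (b).

Define $k_n^0$ by restricting the integral to $[-1,1]$. For every fixed $j\ge1$, (2.1) gives $Q(x)-V_n(x)\ge j\,g(x/a_{n+j})$. Since $a_{n+j}/a_n\to1$, dominated convergence shows that $e^{V_n-Q}(a_ny)\to0$ in $L^2(|y|>1)$. Hence $b_n\to0$ in $L^1(|y|>1)$, and $k_n-k_n^0\to0$ off $\mathbb R$.

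If $c_T$ is the leading coefficient of $T$, then $\int b_n=c_T/(\sqrt{a_n}\gamma_n)$. Also $f_n(\infty)=\sqrt{\pi a_n}\gamma_n/\Gamma_n$. Both $f_n(\infty)$ and $\Gamma_n/c_T$ are bounded, and the last assertion follows. ∎

## 4. Extension of the jump and proof of Theorem 1

For a convex function $\psi$ put $\mu=d\psi'$ and
$$\tilde\psi(s+i\phi)=\psi(s)+\tfrac i2\big(\psi(s+\phi)-\psi(s-\phi)\big),\qquad\phi\ge0 .$$
This extension is locally Lipschitz and commutes with translations and dilations of the variable. Direct differentiation gives $2|\bar\partial\tilde\psi|\le\mu([s-\phi,s+\phi])$ almost everywhere.

Let $B$ be the disc $|\sigma|\le10^{-2}$, where $\sigma=s+i\phi$, and let $B^+$ be its upper half.

**Lemma 3.** *Let $v$ be harmonic in the upper half of the unit disc, and continuous up to the diameter, where it equals a convex function $\psi$. Suppose that $\partial_\phi v\ge L$, with $L$ large. Put $\kappa^*=2|\bar\partial\tilde\psi|\,e^{-2(v(\sigma)-\psi(s))}$. Then, with an absolute constant,*
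$$\iint_{B^+}\kappa^*dA\le\frac CL,\qquad \sup_{\sigma_0\in\mathbb C}\iint_{B^+}\frac{\kappa^*\,dA}{|\sigma-\sigma_0|}\le\frac C{\log L}.$$

**Proof.** First mollify $v$ in $s$. The even extension of $\partial_\phi v$ then has Laplacian $-2\psi''(s)\delta(\phi)$. Comparing with the Green potential of the disc and removing the mollification, we get
$$\partial_\phi v(\sigma)\ge L+\frac1\pi\int_{-1}^1\log\Big|\frac{1-s'\sigma}{\sigma-s'}\Big|\,d\mu(s').$$
For $|s_0|\le0.02$ and $R\le0.04$, set
$$\mu_R=\mu([s_0-2R,s_0+2R]),\qquad H_R=L+\frac{\mu_R}\pi\log\frac1{6R}.$$
On the half-disc $|\sigma-s_0|\le R$, $\phi>0$, we have $\partial_\phi v\ge H_R$, and so $v-\psi(s)\ge\phi H_R$. Integrating first in $s$ gives
$$\iint_{|\sigma-s_0|\le R,\ \phi>0}\kappa^*dA\le\mu_R\int_0^R2\phi e^{-2\phi H_R}d\phi\le\mu_R\min(R^2,H_R^{-2}).\tag{4.1}$$
Since $\mu_R\le CH_R$, this is at most $C/L$. The first estimate follows, and so does the second when $|\sigma_0|\ge0.02$.

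Next take $\sigma_0=s_0$ real. By (4.1), the second integral is at most
$$\sum_R 2R^{-1}\mu_R\min(R^2,H_R^{-2}),\qquad R=0.04\cdot2^{-j},\quad j\ge0 .$$
The terms with $R\ge L^{-1/2}$ sum to $O(L^{-1/2})$. For the others, $H_R\ge\lambda\mu_R$ with $\lambda=\pi^{-1}\log(\sqrt L/6)$. Each is then at most $2\min(y_R,\lambda^{-2}y_R^{-1})$, where $y_R=R\mu_R$. As $y_{R/2}\le y_R/2$, they sum to at most $8/\lambda$.

Finally let $\sigma_0=s_0+i\phi_0$. If $\phi_0<0$, then $|\sigma-\sigma_0|\ge|\sigma-s_0|$ on $B^+$. If $\phi_0>0$, then $|\sigma-\sigma_0|\ge|\sigma-s_0|/3$ outside the disc $|\sigma-\sigma_0|<\phi_0/2$. That disc contributes at most $C\sup\phi\kappa^*$. Using the lower bound for $v-\psi$ with center $s$ and $R=\phi$, we obtain
$$\phi\kappa^*\le\frac{\pi\phi H_\phi e^{-2\phi H_\phi}}{\log(1/(6\phi))}\le\frac{Ce^{-\phi L}}{\log(1/(6\phi))}\le\frac C{\log L}.\qquad∎$$

**Proof of Theorem 1.** In Steps 1–3 we assume $\nu\to\infty$.

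*Step 1: continuation through the interval.* Fix $\zeta_0\in(0,1)$ and $0<r\le1$ with $\zeta_0e^r<1$. Use the coordinate $\sigma=r^{-1}\log(\zeta/\zeta_0)$. By (2.3), Lemma 3 applies to $v=V_n$ with $L=L_n\to\infty$. Put $\Theta_n=e^{2\tilde\psi(\log z)}/F_n^2$. Then $\Theta_n=e^{-2i\theta_n}$ on the real axis, $|\Theta_n|\le e^{-2L_n\phi}$, and $|\bar\partial_\sigma\Theta_n|=\kappa^*$. Define
$$M_n=f_n-\Theta_nk_n\quad(\operatorname{Im}z>0),\qquad M_n=-k_n\quad(\operatorname{Im}z<0).\tag{4.2}$$
By (3.1), $M_n$ is continuous across the axis. Therefore, in the sense of distributions,
$$\bar\partial M_n=-\mathbf 1_{\operatorname{Im}z>0}\,k_n\,\bar\partial\Theta_n,\qquad\text{where } k_n(z)=\overline{M_n(\bar z)} .$$
On the real axis,
$$\sqrt{\pi a_n}\,p_ne^{-Q}=2\operatorname{Re}(e^{i\theta_n}M_n).\tag{4.3}$$

Let $m(\varrho)=\max_{|\sigma|\le\varrho}|M_n|$, and take $\varrho<\varrho'\le10^{-2}$. Apply the Cauchy–Pompeiu formula to $M_n$ times a cutoff that equals $1$ on $|\sigma|\le(\varrho+\varrho')/2$ and vanishes for $|\sigma|\ge\varrho'$. By Lemma 3,
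$$m(\varrho)\le\frac{C\,m(\varrho')}{\log L_n}+\frac C{(\varrho'-\varrho)^2}\iint_{|\sigma|<\varrho'}|M_n|\,dA .$$
On the strip $|\phi|<c(\varrho'-\varrho)^2$ we use $|M_n|\le m(\varrho')$, and elsewhere we use Lemma 2(b). For small $c$ and large $n$ this gives
$$m(\varrho)\le2^{-11}m(\varrho')+C(\varrho'-\varrho)^{-10}.$$
Iterating along the radii $10^{-2}(1-2^{-j})$ yields $m(1/200)\le C$. By Lemma 3 again, on $|\sigma|<1/200$ the function $M_n$ is the sum of a uniformly bounded analytic function and a term that is uniformly $o(1)$.

*Step 2: identification of the limit.* By Lemma 2, every subsequence has a further subsequence along which $f_n\to f$ and $k_n^0\to k$ locally uniformly in $\overline{\mathbb C}\setminus[-1,1]$. By Step 1, $M_n$ then converges uniformly near $\zeta_0$ to an analytic function. This function equals $f$ above the axis and $-k$ below it. So $f_+=-k_-$ on $(0,1)$, and by symmetry also on $(-1,0)$.

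Define
$$H(\lambda)=\frac fS\quad\text{for }\lambda=\frac1{\varphi(\zeta)},\qquad H(\lambda)=-\frac{i\varphi k}S\quad\text{for }\lambda=\varphi(\zeta).$$
We have $S_+=-i(S/\varphi)_-$ and $H(\bar\lambda)=\overline{H(\lambda)}$. Hence $H$ is analytic on the Riemann sphere, except possibly at $\pm1$ and $\pm i$.

Near the unit circle, Lemma 2 gives $|H(\lambda)|\le C\big||\lambda|-1\big|^{-10}$. Let $\lambda_0$ be one of the four exceptional points. The sub-mean value inequality for $|H|^{1/20}$, on discs of radius $|\lambda-\lambda_0|/2$, shows that $\lambda_0$ is at most a pole. But $H\in H^2$ in the unit disc, so it is not a pole. Thus $H$ is constant.

Lemma 2(c) gives $H(0)H(\infty)=1$, and $H(0)\ge0$. So $H\equiv1$, that is,
$$f=S,\qquad k=iS/\varphi .\tag{4.4}$$
The limit does not depend on the subsequence. This proves (2.4) and, through (4.3) and parity, the uniform version of (2.5). The formulas for $\gamma_n$ follow by taking $\zeta=\infty$.

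*Step 3: mean convergence.* Let $\chi$ be smooth and supported in the interior of $B$. Stokes' theorem and Lemma 3 give
$$\Big|\int\chi e^{-2i\theta_n}ds\Big|\le2\iint_{B^+}|\bar\partial(\chi\Theta_n)|\,dA\to0 .$$
Hence, on compact subsets of $0<|\zeta|<1$, the square of either side of (2.5) converges weakly to $(1-\zeta^2)^{-1/2}$. This limit has total integral $\pi$, which is exactly the squared norm of the left side on $\mathbb R$. So the left side has arbitrarily small norm off a large enough compact subset, once $n$ is large. The same holds for the main term, which is bounded by $2|S_+|$. The $L^2$ statement follows.

*Step 4: necessity.* Assume (2.4). Put $r_n=a_{n+1}/a_n$, $x_1=(1+\varepsilon)a_{n+1}$ and $x_2=2a_{n+1}$, with $0<\varepsilon<1$. For large $n$, neither $p_n$ nor $p_{n+1}$ vanishes on $[x_1,\infty)$. There $p_{n+1}/p_n$ is positive, and it is increasing by the Christoffel–Darboux formula. Using $g(2y)-g(y)\le g(2)$ for $y\ge1$, we get
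$$1\ge\frac{p_{n+1}(x_1)\,p_n(x_2)}{p_n(x_1)\,p_{n+1}(x_2)}\ge\frac{1+o(1)}{\varphi(2)}\,\frac{S(1+\varepsilon)\,S(2r_n)}{S(2)\,S((1+\varepsilon)r_n)} .$$
On $(1,\infty)$ the function $S$ decreases from $\infty$ to $1$. If $r_n\ge r>1$ infinitely often, then $S(1+\varepsilon)\le\varphi(2)S(2)S(r)$ for every $\varepsilon$, which is impossible. So $r_n\to1$, and $\nu\to\infty$ by (2.2). ∎

**Remark 1.** Suppose $\nu\to\infty$. Let $h$ be a positive measurable function, not necessarily even, with $h$ and $1/h$ bounded and $h\to1$ at $\pm\infty$. Then (2.4) and the $L^2$ version of (2.5) also hold for the polynomials $\tilde p_n$ orthonormal with respect to $hw$.

Indeed, Step 3 gives $\int p_n^2h^{\pm1}w\to1$. Applying Cauchy–Schwarz to $\tilde\gamma_n/\gamma_n=\int\tilde p_np_nw$ and $\gamma_n/\tilde\gamma_n=\int\tilde p_np_nhw$ shows that $\tilde\gamma_n\sim\gamma_n$. Hence $\|\tilde p_n-p_n\|_{L^2(w)}\to0$, and the computation in Lemma 2(a) applies to $\tilde p_n-p_n$. In particular, for these two conclusions $xQ'$ need only be monotone for large $x$.

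## 5. Unique solvability of the integral equations

In Sections 5 and 6 we assume one of the following conditions. Each implies $\nu\to\infty$.

**(H1)** $\displaystyle\int^\infty\frac{dx}{x\nu(x)}<\infty$.

**(H2)** $\nu(x)/\log\log x\to\infty$, and $\psi$ is analytic in a half-strip $s>s_0$, $|\phi|<\phi_0$, where it satisfies $\operatorname{Re}\psi(s+i\phi)\le\psi(s)$.

Condition (H1) involves no smoothness. It holds, for example, whenever $\liminf N(2x)/N(x)>1$.

The behavior at the origin depends on Krein's condition
$$\int_0^\infty\frac{Q(x)}{1+x^2}\,dx<\infty .\tag{K}$$
By (2.1), the Poisson integral of $Q$ at $i$ equals $\lim V_n(i)=\int_0^\infty\operatorname{arcsinh}(1/a_t)\,dt$. If (K) fails, Harnack's inequality gives $V_n\to\infty$ in the upper half-plane $\mathbb C_+$. If (K) holds, then $i^{-n}F_n$ converges locally uniformly in $\overline{\mathbb C_+}$ to the outer function
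$$D(z)=\exp\Big(\frac{2z}{\pi i}\int_0^\infty\frac{Q(x)}{x^2-z^2}\,dx\Big).$$
It satisfies $|D|\ge1$ in $\overline{\mathbb C_+}$, and $|D(x)|=e^{Q(x)}$, $D(-x)=\overline{D(x)}$ on $\mathbb R$. Under (K) we consider the equations
$$U(z)=1\pm\frac1{2\pi i}\int_{-\infty}^\infty\frac{D(-x)}{D(x)}\,\frac{U(x)}{x+z}\,dx,\qquad z\in\mathbb C_+,\tag{5.1}$$
where the integral means $\lim_{R\to\infty}\int_{-R}^R$.

We first extend $e^{2Q}$ to a continuous function $W$ on $\overline{\mathbb C_+}$. Fix a large $R_0$.

* For $|z|\le R_0$, put $W=e^{2Q(|z|)}$.
* For $|z|\ge2R_0$ in the first quadrant, put $W=\chi(\arg z)e^{2\tilde\psi(\log z)}$, and set $W(-\bar z)=\overline{W(z)}$. Under (H2), use the analytic continuation of $\psi$ in place of $\tilde\psi$.
* In between, join the two formulas by a radial partition of unity.

Here $0\le\chi\le1$ is smooth, equals $1$ near $0$, and is supported in $[0,1/200)$; under (H2) its support also lies in $[0,\phi_0)$. In all cases $|W(z)|\le e^{2Q(|z|)}$. From now on $\Theta_n=W/F_n^2$, so $|\Theta_n|\le1$ for $|z|\le a_n$. Under (K) we also put $\Theta=W/D^2$, which equals $D(-x)/D(x)$ on $\mathbb R$.

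Let $\kappa_n=\bar\partial\Theta_n$ on $\{z\in\mathbb C_+:|z|\le a_n/100\}$, and $\kappa_n=0$ elsewhere. Let $\kappa=\mathbf 1_{\mathbb C_+}\bar\partial\Theta$ if (K) holds, and $\kappa=0$ otherwise. Set
$$\|\kappa\|_*=\sup_z\frac1\pi\iint\frac{|\kappa(\xi)|}{|\xi-z|}\,dA(\xi).$$

**Lemma 4.** *We have $\|\kappa_n-(-1)^n\kappa\|_*\to0$. Moreover, $\kappa$ is a $\|\cdot\|_*$-limit of bounded functions with compact support.*

**Proof.** We first show that $\sup_n\|\kappa_n\mathbf 1_{|z|>R}\|_*\to0$ as $R\to\infty$. By symmetry it suffices to consider the first quadrant. Cover the support there by the half-discs $B^+$ in the coordinates $\sigma=\log(z/x_j)$, where $x_j=e^{j/200}$. By (2.3) we may take $L_j=c\nu(x_j)$ in the $j$th coordinate disc, independently of $n$.

At a point $z_0$, the $j$th half-disc contributes at most
$$C\iint_{B^+}|\bar\partial_\sigma\Theta_n|\,\big(1+|\sigma-\log(z_0/x_j)|^{-1}\big)\,dA .$$
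The term containing $\chi'$ is $O(e^{-cL_j})$. Under (H2) it is the only term, and it is summable in $j$. Under (H1), Lemma 3 bounds the other term by $C/L_j$, apart from boundedly many $j$, for which the bound is $C/\log L_j$. Since $x\nu(x)$ is nondecreasing, (H1) gives $\sum1/L_j<\infty$. This proves the claim, and Fatou's lemma gives the same for $\kappa$.

Near the origin, $|\bar\partial W|\le CN(|z|)/|z|$. Separating the region $|\xi-z|<|\xi|/2$ from the rest, we find
$$\|\mathbf 1_{|z|<r}\,\bar\partial W\|_*\le C(N(r)+Q(r))\to0\qquad(r\to0).$$
On $r\le|z|\le R$ the function $\bar\partial W$ is bounded, and $(-1)^n\kappa_n\to\kappa$ pointwise and boundedly. Both assertions follow. ∎

On the space $C_b$ of bounded continuous functions on $\mathbb C$, define
$$\mathcal KM(z)=\frac1\pi\iint\frac{\kappa(\xi)M(-\xi)}{\xi-z}\,dA(\xi),$$
and define $\mathcal K_n$ in the same way from $\kappa_n$. By Lemma 4, $\mathcal K$ is compact, its range consists of functions tending to $0$ at infinity, and $\|\mathcal K_n-(-1)^n\mathcal K\|\to0$.

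Suppose (K) holds and $M\mp\mathcal KM$ is constant. Then $\bar\partial M(z)=\mp\kappa(z)M(-z)$. Hence
$$U(z):=M(-z),\qquad f:=M\pm\Theta U\tag{5.2}$$
are analytic in $\mathbb C_+$ and continuous in its closure. On the real line,
$$f(x)=U(-x)\pm\Theta(x)U(x).\tag{5.3}$$

**Lemma 5.** *The operators $I\mp\mathcal K$ are invertible on $C_b$.*

**Proof.** We may assume (K). By compactness it suffices to show that $M=\pm\mathcal KM$ implies $M=0$.

Split $\mathcal K=\mathcal K'+\mathcal K''$ according as $|\xi|\le R$ or $|\xi|>R$, with $\|\kappa\mathbf 1_{|\xi|>R}\|_*<1/4$. Since
$$\frac{1+|z|}{(1+|\xi|)\,|\xi-z|}\le\frac1{|\xi-z|}+\frac1{|\xi|},$$
$\mathcal K''$ is a contraction both in $C_b$ and in the norm $\sup(1+|z|)|M(z)|$. As $\mathcal K'M=O(1/z)$, it follows that $M=O(1/z)$.

Thus $U$ and $f$ belong to $H^2(\mathbb C_+)$, and $f$ is orthogonal to $U(-\cdot)$ in $L^2(\mathbb R)$. Since $|\Theta|=1$ on $\mathbb R$, (5.3) gives $\|U\|_2^2=\|f\|_2^2+\|U\|_2^2$. So $f=0$.

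Now (5.3) reads $U(x)/D(x)=\mp U(-x)/D(-x)$. Hence $U/D$ extends to an entire function, which tends to $0$ because $|D|\ge1$. Therefore $U=0$, and $M=0$ by (5.2). ∎

**Theorem 2.** *Assume (1.2), (K), and either (H1) or (H2). For each sign, (5.1) has exactly one solution $U_\pm$ that is analytic in $\mathbb C_+$, continuous in $\overline{\mathbb C_+}$, and tends to $1$ at infinity.*

**Proof.** Let $M_\pm=(I\mp\mathcal K)^{-1}1$, and define $U$ and $f$ by (5.2). Then $U\to1$ at infinity. By (2.3), $\Theta\to0$ along every ray in $\mathbb C_+$, so $f\to1$ boundedly along such rays. Cauchy's theorem on large half-discs gives
$$\frac1{2\pi i}\int\frac{f(x)}{x+z}\,dx=-\frac12,\qquad \frac1{2\pi i}\int\frac{U(-x)}{x+z}\,dx=\frac12-U(z).$$
Together with (5.3), this is (5.1).

Conversely, let $U$ be a solution, and let $P$ denote the Poisson integral. By (5.1),
$$f(z):=U(-\bar z)\pm P[\Theta U](z)=1\pm\frac1{2\pi i}\int\frac{\Theta(x)U(x)}{x-z}\,dx .$$
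So $f$ is analytic in $\mathbb C_+$, is bounded and continuous in the closure, and satisfies (5.3). Define $M=f\mp\Theta U$ in $\mathbb C_+$ and $M(z)=U(-z)$ below the axis. Then $M\in C_b$, and $M\mp\mathcal KM$ is bounded and entire. It tends to $1$ in the lower half-plane, so it equals $1$. By Lemma 5, $M=M_\pm$. ∎

## 6. Asymptotic behavior at the origin

If (K) fails, we put $U_\pm=M_\pm=1$.

**Theorem 3.** *Assume (1.2), and either (H1) or (H2). Take the upper sign for even $n$ and the lower sign for odd $n$. Then, uniformly for $|x|\le(1-\delta)a_n$,*
$$\sqrt{\pi a_n}\,p_n(x)e^{-Q(x)}=2\operatorname{Re}\big[e^{i\theta_n(x)}S_+(x/a_n)\,U_\pm(-x)\big]+o(1).\tag{6.1}$$
*If (K) holds, then*
$$E_\pm(x)=D(x)U_\pm(-x)\pm D(-x)U_\pm(x)$$
*extends to an entire function, and locally uniformly in $\mathbb C$,*
$$i^{-n}\sqrt{2\pi a_n}\,p_n(z)\to E_\pm(z).\tag{6.2}$$
*In particular,*
$$\sum_{n=0}^\infty p_n(x)p_n(y)=\frac{E_+(x)E_-(y)-E_-(x)E_+(y)}{4\pi i\,(x-y)}.\tag{6.3}$$

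**Proof.** Define $M_n$ on $|z|\le a_n/100$ by (4.2), with the present $\Theta_n$.

The function $M_n$ is continuous also at $0$. Indeed, apply the Cauchy–Pompeiu formula in $\mathbb C_+$ to a cutoff of $p_n(z)e^{-2Q(|z|)}$, whose $\bar\partial$-derivative is $O(1+N(|z|)/|z|)$. By the estimate near the origin in Lemma 4, the Cauchy transform of $p_nw$ is continuous up to the axis from each side.

Since $k_n$ is odd, $\bar\partial M_n(z)=-\kappa_n(z)M_n(-z)$.

Let $\Sigma$ be the analytic continuation of $S$ from $\mathbb C_+$ to the unit disc. It equals $-iS/\varphi$ below the axis, and $\Sigma(0)=2^{-1/2}$. On the annulus $1/200\le|\zeta|\le1/100$, the functions $f_n$ and $k_n$ are uniformly bounded, by Step 1 and Lemma 2. Off the real axis $\Theta_n\to0$ there, by (2.3). So by (4.4), $M_n(a_n\zeta)\to\Sigma(\zeta)$ boundedly almost everywhere on the annulus.

Take a smooth radial $\eta$, equal to $1$ for $|\zeta|\le1/200$ and supported in $|\zeta|<1/100$. Put
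$$Y_n(z)=\eta(z/a_n)M_n(z),\qquad Z_n(z)=(\eta\Sigma)(z/a_n).$$
The Cauchy–Pompeiu formula gives, in $C_b$,
$$Y_n=\mathcal K_nY_n-\frac1\pi\iint\frac{M_n(a_n\xi)\,\bar\partial\eta(\xi)}{\xi-z/a_n}\,dA(\xi)=\mathcal K_nY_n+Z_n+o(1).$$
The functions $Z_n$ converge to $\Sigma(0)$ boundedly and locally uniformly. So Lemma 4 gives $\mathcal K_nZ_n=\pm\Sigma(0)\mathcal K1+o(1)$. By Lemma 5,
$$Y_n-Z_n=(I-\mathcal K_n)^{-1}\big(\mathcal K_nZ_n+o(1)\big)=\Sigma(0)(M_\pm-1)+o(1).$$
Since $M_\pm\to1$ at infinity, it follows that
$$M_n(z)=\Sigma(z/a_n)M_\pm(z)+o(1)\qquad\text{uniformly for }|z|\le a_n/200 .$$
With (4.3) this proves (6.1) for $|x|\le a_n/200$. The remaining range is covered by (2.5).

Under (K), $f_n(z)=M_n(z)+\Theta_n(z)M_n(-z)$ converges locally uniformly in $\overline{\mathbb C_+}$ to $2^{-1/2}f$, with $f$ as in (5.2). Hence $i^{-n}\sqrt{2\pi a_n}\,p_n\to Df$ there, and parity covers the lower half-plane. By (5.3), $Df=E_\pm$ on $\mathbb R$. This proves (6.2). Formula (6.3) follows from the Christoffel–Darboux formula and $\gamma_{n-1}/\gamma_n\sim a_n/2$. ∎

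**Remark 2.** Take $2Q(x)=\cot(\pi\beta/2)|x|^\beta$ with $0<\beta<1$. Then (H1) and (K) hold, and
$$\log D(z)=\frac{(-iz)^\beta}{2\sin(\pi\beta/2)},\qquad \frac{D(-x)}{D(x)}=e^{i\operatorname{sgn}(x)|x|^\beta}.$$
Rotate both halves of the contour in (5.1) onto the positive imaginary axis. Since $e^{i(it)^\beta}-e^{-i(-it)^\beta}=2\pi iK(t)$, equation (5.1) at $z=ix$ becomes (1.1). Its solution is then $1+O(1/x)$, so by the uniqueness theorem of [16],
$$U_+(ix)=u_\beta(x),\qquad U_-(ix)=v_\beta(x).$$

## 7. The critical and lacunary regimes

Put $m_k=\int|x|^kw\,dx$ for real $k\ge0$, and write $(a;q)_j=\prod_{i=0}^{j-1}(1-aq^i)$.

**Theorem 4.** *Assume (1.2) and $\nu(x)\to\nu_\infty\in[0,\infty)$. Put $q=e^{-2/\nu_\infty}$, with $q=0$ if $\nu_\infty=0$, and put $\rho_n=(m_{2n}/m_{2n-4})^{1/4}$. Then $\gamma_n^{-2}\sim(q;q)_\infty\,m_{2n}$, and locally uniformly in $\overline{\mathbb C}\setminus\{0\}$,*
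$$\frac{p_n(\rho_nz)}{\gamma_n(\rho_nz)^n}\to\sum_{j=0}^\infty\frac{(-1)^jq^{j^2-j/2}}{(q;q)_j}\,z^{-2j}.$$

For $q>0$ the limit is Ramanujan's function $A_q(q^{-1/2}z^{-2})$, familiar from the Stieltjes–Wigert case [5]. For $q=0$ it is $1$.

**Proof.** In the variable $s=\log x$ we have $dN=d\nu+\nu\,ds$. Hence $\psi'(s+h)-\psi'(s)\to\nu_\infty h$ as $s\to\infty$, for every $h$.

Let $\ell(k)=\log m_k$. Then $\ell''(k)$ is the variance of the log-concave density proportional to $e^{(k+1)s-2\psi(s)}$. Centered at a mode and divided by its maximum, this density tends to $e^{-\nu_\infty h^2}$. When $\nu_\infty>0$, log-concavity gives a uniform exponential majorant. Thus $\ell''(k)\to1/(2\nu_\infty)$, and the limit is $\infty$ when $\nu_\infty=0$. In particular, $\ell''\ge c>0$ on $[0,\infty)$.

Fix the parity of $n=2l+\iota$, and let $e_j=x^{2j+\iota}/\sqrt{m_{4j+2\iota}}$. The Gram matrix $G$ of these unit vectors satisfies
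$$0<G_{ij}\le e^{-2c(i-j)^2},\qquad G_{i,i+j}\to q^{j^2/2}\quad(i\to\infty).$$
So $G$ is a compact perturbation of the Toeplitz operator $\mathcal T$ on $\ell^2$ with these limiting entries. By Jacobi's triple product, the symbol of $\mathcal T$ is
$$\sum_{j\in\mathbb Z}q^{j^2/2}\lambda^j=(q;q)_\infty\,\big|(-q^{1/2}\lambda;q)_\infty\big|^2>0,\qquad|\lambda|=1 .$$
The operator $G$ is injective. Indeed, if $Gy=0$, then $\sum y_je_j$ is an entire function that vanishes in $L^2(w)$, so $y=0$. Being Fredholm and nonnegative, $G$ is therefore bounded below.

Write $p_n/\gamma_n=\sqrt{m_{2n}}\sum_{j=0}^ly_j^{(n)}e_{l-j}$. The vector $y^{(n)}$ minimizes the quadratic form of $(G_{l-i,l-j})_{i,j\le l}$ subject to $y_0=1$, and the minimum is $\gamma_n^{-2}/m_{2n}$. These matrices, extended by the identity, converge strongly to $\mathcal T$ and have uniformly bounded inverses. So their inverses converge strongly as well.

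Hence the minima and the minimizers converge to those of $\mathcal T$. From the factorization of the symbol, the limiting minimum is $(q;q)_\infty$, and the limiting minimizer is given by
$$\sum_j y_j\lambda^j=\frac1{(-q^{1/2}\lambda;q)_\infty}=\sum_j\frac{(-q^{1/2}\lambda)^j}{(q;q)_j}.$$
Finally, the coefficient of $z^{-2j}$ in the theorem is $y_j^{(n)}(m_{2n}/m_{2n-4j})^{1/2}\rho_n^{-2j}$. The factor multiplying $y_j^{(n)}$ tends to $q^{j(j-1)}$ and is at most $e^{-4cj(j-1)}$. Dominated convergence completes the proof. ∎

## 8. Discussion

Consider $Q=(\log(1+x^2))^p$ with $p>1$. This satisfies (1.2) and (K), and $\nu(x)\sim2^pp(p-1)(\log x)^{p-2}$. Also $\operatorname{Re}\psi''(s+i\phi)>0$ for large $s$ and $|\phi|<1$, so (H2) holds when $p>2$. The theorems above give the following picture.

| Range | Asymptotics |
|---|---|
| $p>2$ | Szegő asymptotics hold, with the origin described by (5.1). |
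| $p=2$ | They fail, and $q$-Airy asymptotics hold with $q=e^{-1/4}$. |
| $1<p<2$ | They fail, and $\gamma_n^{-2}\sim m_{2n}$. |

We have not obtained rates of convergence, or pointwise formulas at the endpoints $\pm a_n$. Two further questions remain open.

**Problem 1.** Do (1.2), (K) and $\nu\to\infty$ alone imply that $\sqrt{a_{2n}}\,|p_{2n}(0)|$ converges? Our proof uses (H1) or (H2) only to sum the contributions of the scales between $1$ and $a_n$.

**Problem 2.** The representation (2.1) extends to every continuous admissible field whose equilibrium supports are intervals [1]. Does (2.4), recentered, hold in that generality whenever the lengths of consecutive intervals have ratio tending to $1$?
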